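# Provable separation between the Iterative Local Search and Exhaustive Search methods applied to QAOA in cyclic Max-Cut and Ising Spin Model problems

Claude

*Autonomous unpublished manuscript*

## Abstract

Iterative Local Search (ILS) and Exhaustive Search (ES) are compared analytically as optimizers for the Quantum Approximate Optimization Algorithm (QAOA) at every depth $p$. The problems are Max-Cut and the zero-field Ising Spin Model (ISM) with couplings $\pm1$ on any union of cycles. Every critical point of the expectation value is shown to be a global minimum or to have a direction of negative curvature. Hill climbing and randomly started gradient descent therefore converge to the optimal value with probability one. When all cycles have at least $2p+2$ nodes, an explicit ILS comes within $\varepsilon$ of the optimum after $O(p^{20}\log(2p/\varepsilon))$ evaluations, and it tolerates sampling noise. A randomly offset ES needs $p^{(1-o(1))p}$ evaluations for $\varepsilon=1/(8(p+1)^2)$. Non-global local optima appear once the cycle is opened or a weak magnetic field is added.

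## 1 Introduction

QAOA relies on a classical optimizer to choose its angles. García Sarmina compared ILS and ES for this task on linear, cyclic and complete graphs with three to five nodes and at most four parameters. In his ideal simulations ILS gave better average results. Such experiments cannot show whether ILS finds the global optimum, or how the cost of each method grows with depth. This paper answers both questions for the cyclic configuration. [1] [2]

### 1.1 Why the cyclic configuration?

The best value of QAOA on a cycle is known at every depth. With at least $2p+2$ nodes, the optimal fraction of uncut edges is $1/(2p+2)$. This was conjectured by Farhi, Goldstone and Gutmann. Mbeng, Fazio and Santoro proved the lower bound, and in 2026 Marwaha and, independently, Kol et al. proved attainability using quantum signal processing. Their proofs allow optimal angles to be computed from a known target polynomial, but do not address whether a search guided by expectation values finds them. [2] [3] [4] [5]

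On that question, Wang, Hadfield, Jiang and Rieffel observed numerically that the landscape of the cycle has only global optima. Sack et al., and Medina and Serbyn, studied the improvement obtained by inserting a layer, without showing global optimality. General convergence theorems assume that the circuit can move in every direction, or assume a local gradient inequality. To my knowledge, neither the absence of traps at all depths nor a polynomial bound for a local search on the cycle had been proved. These are **Theorems 2** and **3** below. [6] [7] [8] [9] [10]

### 1.2 The cost function in a QAOA problem

Let:

- The graph be a disjoint union of cycles with $n$ nodes in total.
- Each edge $\langle u,v\rangle$ have a coupling $J_{uv}=\pm1$.
- $C=\frac12\sum_{\langle u,v\rangle}(1-J_{uv}Z_uZ_v)$ and $B=\sum_uX_u$.

**Phase and Mixing Operators.** Starting from $|+\rangle^{\otimes n}$, layer $l=1,\dots,p$ applies $e^{-i\gamma_lC}$ and then $e^{i\beta_lB}$. The angles are collected in one vector:
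$$\varphi_{2l-1}=-2\gamma_l,\qquad \varphi_{2l}=4\beta_l,\qquad \omega_j=e^{i\varphi_j}.$$

**Expectation Value.** The goal is to minimize $F_p(\varphi)=\langle C\rangle/n\in[0,1]$. A point is *second-order critical* if the gradient vanishes and the Hessian is positive semidefinite. Every local minimum has this property.

### 1.3 Max-Cut and Ising Spin Model

Max-Cut is the case $J_{uv}=-1$, where $C$ counts uncut edges. For general signs, $2C-n$ is the ISM energy with no external field. Both problems are therefore treated together.

## 2 General implementation of QAOA on cycles

For $x\in[-1,1]$ and $s=\sqrt{1-x^2}$, define
$$R=\begin{pmatrix}x&s\\ s&-x\end{pmatrix},\quad D_j=\begin{pmatrix}\omega_j&0\\0&1\end{pmatrix},\quad \begin{pmatrix}P_j\\ sQ_j\end{pmatrix}=RD_jR\cdots RD_1R\begin{pmatrix}1\\0\end{pmatrix}.\tag{1}$$
Note that $R^2=I$. With $Q_{-1}=0$ and $Q_0=1$, multiplication gives
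$$P_j=xQ_j+Q_{j-1},\qquad Q_j=\omega_jP_{j-1}-xQ_{j-1}=(\omega_j-1)xQ_{j-1}+\omega_jQ_{j-2}.\tag{2}$$
Thus $Q_j$ is a polynomial of degree at most $j$, with the parity of $j$. The coefficient of $x^j$ in $Q_j$, and of $x^{j+1}$ in $P_j$, is
$$\kappa_j=\prod_{m\le j}(\omega_m-1).$$
On $[-1,1]$, unitarity gives $|P_j|\le1$, and then **Equation 2** gives $|Q_j|\le j+1$.

The next reduction is known [4] [5] [6]. A short proof fixes the conventions.

**Lemma 1.** *For one cycle whose couplings have product $J$,*
$$\langle C\rangle=\sum_{k\in[0,2\pi):\ e^{ikn}=-J}|P_{2p}(\cos(k/2))|^2.$$
*For several cycles, these sums are added.*

*Proof.* Conjugating by suitable $X_u$ makes all couplings $1$ except the last, which becomes $J$. Define Majorana operators $\chi_{2u-1}=X_1\cdots X_{u-1}Z_u$ and $\chi_{2u}=X_1\cdots X_{u-1}Y_u$, and put $\chi_{2n+1}=-J\chi_1$. On the invariant subspace $\prod_uX_u=1$,
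$$B=\sum_ui\chi_{2u-1}\chi_{2u},\qquad n-2C=\sum_ui\chi_{2u}\chi_{2u+1}.$$
Each has the form $\hat M=\frac12\sum M_{uv}\chi_u\chi_v$, with antisymmetric matrices $M_B$ and $M_C$ respectively.

The matrix $\rho_{uv}=\frac12\langle\chi_v\chi_u\rangle$ starts at $\Pi_B=(I+M_B)/2$, and $e^{-it\hat M}$ conjugates it by $e^{-2itM}$. With $\Pi_C=(I-M_C)/2$, we have $\langle C\rangle=\operatorname{tr}(\Pi_C\rho)$. Up to phases, the gates act as $e^{i\varphi_{2l-1}\Pi_C}$ and $e^{i\varphi_{2l}\Pi_B}$.

A Fourier transform gives one block for each allowed $k$:
$$M_B=\begin{pmatrix}0&i\\-i&0\end{pmatrix},\qquad M_C=\begin{pmatrix}0&-ie^{-ik}\\ ie^{ik}&0\end{pmatrix}.$$
In this block the projectors have rank one and $\operatorname{tr}(\Pi_B\Pi_C)=\cos^2(k/2)$. In a suitable basis they project onto $e_1$ and $Re_1$, with $x=|\cos(k/2)|$. The gates become $RD_{2l-1}R$ and $D_{2l}$, so the block contributes $|P_{2p}(x)|^2$. Finally, $P_{2p}$ is odd. ∎

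Three consequences will be used.

1. **Exact derivatives.** $P_{2p}$ is affine in each $\omega_j$. Hence $F_p$ is $2\pi$-periodic in each angle and
$$\partial_jF_p(\varphi)=\tfrac12\left[F_p(\varphi+\tfrac\pi2e_j)-F_p(\varphi-\tfrac\pi2e_j)\right].\tag{3}$$

2. **Smoothness.** Replacing each $D_j$ by $e^{i\varphi_jZ/2}$ gives $\tilde P=e^{-i\sum\varphi_j/2}P_{2p}$. The product rule shows that, along any direction $v$ and for $x\in[-1,1]$,
$$|\partial_v\tilde P|\le\tfrac12\|v\|_1,\qquad|\partial_v^2\tilde P|\le\tfrac14\|v\|_1^2,\qquad|\partial_v^2F_p|\le\|v\|_1^2.\tag{4}$$

3. **Long cycles.** Let $N=2p+2$, and let $\|f\|^2$ be the mean of $|f(\cos\theta)|^2$ over $\theta$. Since $|P_{2p}(1)|=1$, we can write, with Chebyshev polynomials $T_m$,
$$P=\frac{P_{2p}}{P_{2p}(1)}=2\sum_{m=0}^pc_mT_{2m+1},\qquad\sum_mc_m=\frac12,\qquad|c_p|=\frac12\prod_{j=1}^{2p}\left|\sin\frac{\varphi_j}2\right|.\tag{5}$$
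The summand of Lemma 1 is a trigonometric polynomial of degree at most $2p+1$ in $k$. If all cycles have at least $N$ nodes, its average over the allowed $k$ equals its mean. As in [4],
$$F_p=\|P\|^2=2\sum_m|c_m|^2=\frac1N+\|P-P_p^*\|^2,\qquad P_p^*=\frac2N\sum_{m=0}^pT_{2m+1}.\tag{6}$$

## 3 Optimization methods

The cost of a method is its number of evaluations of the expectation value. Either method may be restricted to the *mirrored schedules* identified in [6]:
$$E_q(\alpha)=F_q(\alpha_1,\dots,\alpha_q,-\alpha_q,\dots,-\alpha_1).$$

### 3.1 Exhaustive Search

ES evaluates a set of points fixed in advance and returns the best. A full grid with two values per angle already has $4^p$ points. To exclude grids designed to contain the answer, the set is shifted by a uniformly random vector modulo $2\pi$.

### 3.2 Iterative Local Search

ILS alternates a perturbation with a local search. The local search in [1] is Stochastic Hill Climbing (SHC). Here SHC means proposing a uniform point in a ball of fixed radius around the current point, and accepting it if it is no worse.

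For the polynomial bound, the local search is gradient descent and the perturbation inserts a layer, an idea taken from [7] [8]. Given $p$ and $\varepsilon\in(0,1)$, let
$$t_q=\frac1{12q},\qquad\mu_q=\frac{t_q^{16}}{64q},\qquad\eta=\min(\varepsilon,t_p^4).$$
*Layered ILS* starts from the empty vector and does the following for $q=1,\dots,p$.

1. **Perturbation.** Replace $(\alpha_1,\dots,\alpha_{q-1})$ by $(\alpha_1,\dots,\alpha_{q-2},\alpha_{q-1}+t_q,t_q)$. For $q=1$, take $\alpha=(t_1)$.
2. **Local search.** Repeat $\alpha\leftarrow\alpha-g/(4q)$ for $\lceil(8q/\mu_q)\ln(2/\eta)\rceil$ steps. Here $g$ is the estimate of $\nabla E_q(\alpha)$ obtained from **Equation 3** with $4q$ evaluations.

## 4 Proofs and Results

### 4.1 Exhaustive Search results

**Theorem 1.** *Suppose all cycles have at least $N=2p+2$ nodes. ES with $K$ points finds $F_p\le\frac1N+\frac1{2N^2}$ with probability at most $K\delta_p$, where*
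$$\delta_p=N^2\left(\frac{e^2\ln N}{\pi p}\right)^p.$$
*On mirrored schedules the bound is $K\sqrt{\delta_p}$.*

*Proof.* By **Equation 6**, a successful point has $|c_p-1/N|\le1/(2N)$. **Equation 5** then gives $\prod_j|\sin(\varphi_j/2)|\ge1/N$.

Each shifted point is uniformly distributed, and the mean of $\sin^{2k}$ is $\binom{2k}k4^{-k}\le(\pi k)^{-1/2}$. By Markov's inequality, one point succeeds with probability at most $N^{2k}(\pi k)^{-p}$. For mirrored schedules, the condition is $\prod_{j\le p}\sin^2(\alpha_j/2)\ge1/N$, and the bound is $N^k(\pi k)^{-p/2}$. Take $k=\lceil p/\ln N\rceil$ and sum over the points. ∎

### 4.2 Iterative Local Search results

#### 4.2.1 Absence of traps

**Theorem 2.** *For every union of cycles, all couplings $\pm1$ and every depth $p$, each second-order critical point of $F_p$ is a global minimum.*

For a polynomial $f$, write $\bar f$ for the polynomial with conjugated coefficients. Put $|f|^2=f\bar f$ and $\operatorname{Re}f=(f+\bar f)/2$. Let $\mathbb R_d$ and $\mathbb C_d$ denote polynomials of degree at most $d$.

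With $y=x^2$, write $P_{2p}=x\,a(y)$ and $Q_{2p}=b(y)$. Then $a,b\in\mathbb C_p$ both have $y^p$ coefficient $\kappa_{2p}$, and
$$y|a|^2+(1-y)|b|^2=1.\tag{7}$$
For $w=|a|^2-|b|^2$ this gives $|a|^2=1+(1-y)w$ and $|b|^2=1-yw$. By Lemma 1,
$$F_p=\text{const}+\nu(w),\qquad\nu(f)=\frac1n\sum_ky_k(1-y_k)f(y_k),\qquad y_k=\cos^2\frac k2.$$

Call $\varphi$ *regular* if no $\omega_j$ equals $1$. The empty schedule is regular. The next lemma handles these points. Its use of common divisors and square roots modulo a polynomial follows the work of Legat, Yuan and Parrilo on sums of squares [11].

**Lemma 2.** *Let $\varphi$ be regular and second-order critical. Let $d_a=\gcd(a,\bar a)$ and $d_b=\gcd(b,\bar b)$, taken monic and hence real. There is a linear functional $\Lambda$ on $\mathbb R_{2p+1}$ such that the functionals*
$$L_a(f)=\nu(f)-\Lambda(yf),\qquad L_b(f)=-\nu(f)-\Lambda((1-y)f)$$
*on $\mathbb R_{2p}$ vanish on multiples of $d_a$ and $d_b$ respectively, and are nonnegative on $|f|^2$ for all $f\in\mathbb C_p$. Moreover, $\varphi$ is a global minimum.*

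*Proof.* **Step 1: local coordinates.** We use Bézout's identity in this form: if $f,g$ are coprime and $\deg f+\deg g\le d+1$, every polynomial of degree at most $d$ is a sum of multiples of $f$ and $g$ of degree at most $d$.

Write $a=d_aa_1$. Applying the identity to $a_1,\bar a_1$ and taking real parts shows that
$$\{\operatorname{Re}(\bar af):f\in\mathbb C_p\}=\{\text{multiples of }d_a\text{ in }\mathbb R_{2p}\},\tag{8}$$
and likewise for $b$.

By **Equation 7**, $yd_a$ and $(1-y)d_b$ are coprime. So the derivative of the left side of that equation maps $\mathbb C_p^2$ onto $\mathbb R_{2p+1}$. Near $(a,b)$, its solutions form a manifold $\mathcal M$ of dimension $2p+2$. The tangent vectors $(\dot a,\dot b)$ are the solutions of
$$y\operatorname{Re}(\bar a\dot a)+(1-y)\operatorname{Re}(\bar b\dot b)=0.$$

The map $(\varphi,\theta_1,\theta_2)\mapsto(e^{i\theta_1}a,e^{i\theta_2}b)$ has injective derivative. Indeed, for a variation $\delta$ in its kernel, equality of the leading coefficients gives $\delta\theta_1=\delta\theta_2$. Hence $\delta(P_{2p}/Q_{2p})=\delta(Q_{2p-1}/Q_{2p})=0$. Now
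$$Q_j/Q_{j-1}=(\omega_j-1)x+\omega_jQ_{j-2}/Q_{j-1},$$
and the last term is $O(1/x)$. Downward induction gives $\delta\omega_j=0$ for all $j$, and then $\delta\theta_1=\delta\theta_2=0$. By dimension, the map is a local diffeomorphism onto $\mathcal M$.

**Step 2: optimality conditions.** It follows that $(a,b)$ is second-order critical for $\nu(w)$ on $\mathcal M$. Let $\Lambda$ be the Lagrange multiplier. The first-order condition and **Equation 8** give the stated vanishing. The second-order condition is
$$L_a(|\dot a|^2)+L_b(|\dot b|^2)\ge0\quad\text{for all tangent }(\dot a,\dot b).\tag{9}$$

Extend $L_a$ complex-linearly. Since it depends only on $f$ modulo $d_a$, it splits as $\sum_r\lambda_r$ over the roots $r$ of $d_a$. Here $\lambda_r(f)$ depends only on the *jet* of $f$ at $r$, meaning its Taylor coefficients of order below the multiplicity of $r$. Reality gives $\lambda_{\bar r}(\bar f)=\overline{\lambda_r(f)}$.

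Any conjugation-symmetric choice of jets is realized by a real polynomial $u$ with $\deg u<\deg d_a$. For such $u$, the vector $(ia_1u,0)$ is tangent.

**Step 3: if $a_1(r)=0$, then $\lambda_r=\lambda_{\bar r}=0$.** Since $a_1,\bar a_1$ are coprime, $r$ is not real and $\bar a_1(r)\ne0$. Suppose $\lambda_r\neq0$, and take the largest $m$ with $\lambda_r((y-r)^m)\ne0$. For $\zeta\in\mathbb C$, choose $u$ with jet $\zeta(y-r)^m$ at $r$, the conjugate jet at $\bar r$, and zero jets elsewhere.

Then $L_a(|a_1|^2u^2)=0$. So $(ia_1u,0)$ is a null vector of the semidefinite form in **Equation 9**, and is orthogonal in that form to every tangent vector. This says
$$\operatorname{Re}\left[-i\zeta\,\lambda_r((y-r)^m)\,\bar a_1(r)\,\dot a(r)\right]=0.$$
As $\zeta$ is arbitrary, every tangent vector has $\dot a(r)=0$.

However, $\deg d_a\le p-1$ because $a_1$ has a root. So **Equation 8** provides $\dot a,\dot b$ with
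$$\operatorname{Re}(\bar a\dot a)=(1-y)d_ad_b,\qquad\operatorname{Re}(\bar b\dot b)=-yd_ad_b.$$
This pair is tangent. Dividing the first identity by $d_a$ and evaluating at $r$ gives $\bar a_1(r)\dot a(r)=2(1-r)d_b(r)\ne0$, a contradiction.

**Step 4: positivity.** At the remaining roots of $d_a$, the polynomial $a_1\bar a_1$ is nonzero, and it is positive at the real ones. It therefore has local square roots there, chosen compatibly with conjugation. Given $f\in\mathbb R_p$, choose a real $u$ with the jets of $f/\sqrt{a_1\bar a_1}$ at these roots. Then
$$L_a(f^2)=L_a(|ia_1u|^2)\ge0$$
by **Equation 9**. For complex $f$, $|f|^2$ is a sum of two real squares. Exchanging $a$ with $b$ and $y$ with $1-y$ proves the same for $L_b$.

Finally, every solution $(\tilde a,\tilde b)\in\mathbb C_p^2$ of **Equation 7** satisfies
$$\nu(|\tilde a|^2-|\tilde b|^2)=L_a(|\tilde a|^2)+L_b(|\tilde b|^2)+\Lambda(1)\ge\Lambda(1),$$
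with equality at $(a,b)$. ∎

*Proof of Theorem 2.* By Lemma 2, only points with some $\omega_j=1$ remain. We show by induction on $p$ that such a second-order critical point has $\nu(|a|^2)=0$. This proves optimality: all terms of Lemma 1 with $0<y_k<1$ then vanish, and the others do not depend on the angles.

Since $RD_jR=I$, the schedule reduces to a schedule $\varphi'$ of depth $p-1$, whose polynomials $a',b'$ equal $a,b$ up to constant phases. **Table 1** lists the cases, a direction $v$ that leaves $\varphi'$ unchanged, and a number $\tau$ used below.

| Case | Reduction | $v$ | $\tau$ |
|---|---|---|---|
| $j=1$ | delete $\varphi_1,\varphi_2$ | $e_2$ | $2\sin\varphi_2$ |
| $j=2p$ | delete $\varphi_{2p-1},\varphi_{2p}$ | $e_{2p-1}$ | $2\sin\varphi_{2p-1}$ |
| $1<j<2p$ | replace $\varphi_{j-1},\varphi_j,\varphi_{j+1}$ by $\varphi_{j-1}+\varphi_{j+1}$ | $e_{j-1}-e_{j+1}$ | $\dfrac{4\sin(\varphi_{j-1}/2)\sin(\varphi_{j+1}/2)}{\sin((\varphi_{j-1}+\varphi_{j+1})/2)}$ |

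*Table 1: Schedules containing an identity gate.*

With $\varphi_j$ held fixed, $F_p$ is $F_{p-1}$ composed with a linear surjection. So $\varphi'$ is second-order critical. If it is not regular, induction applies. Otherwise take $L_{a'},L_{b'}$ from Lemma 2.

Let $\delta=\partial/\partial\varphi_j$. The polynomial $b$ has degree $p-1$. Its leading coefficient is $\omega_2\kappa'$ when $j=1$ and $\kappa'$ otherwise, where $\kappa'$ is that of $b'$. The $y^p$ coefficient of $\delta b$ is $i\prod_{m\ne j}(\omega_m-1)$.

Substituting into $y\,\delta w=-2\operatorname{Re}(\bar b\,\delta b)$ shows that $\delta w\in\mathbb R_{2p-2}$, with $y^{2p-2}$ coefficient $\tau|\kappa'|^2$. Hence $f=\delta w-\tau|a'|^2$ has degree at most $2p-3$. Also,
$$(1-y)f=\delta|a|^2-\tau(1-y)|a'|^2,\qquad yf+\tau=-\delta|b|^2+\tau(1-y)|b'|^2.$$
These are multiples of $d_{a'}$ and $d_{b'}$ respectively. Therefore $\nu(f)=L_{a'}((1-y)f)-L_{b'}(yf)=\tau L_{b'}(1)$, and
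$$\partial_jF_p=\tau\left[\nu(|a'|^2)+L_{b'}(1)\right].\tag{10}$$
This holds on the whole line $\varphi+\mathbb Rv$, with the same bracket.

Suppose $\nu(|a'|^2)>0$. Since $L_{b'}(1)\ge0$, the bracket is positive. As $F_p$ is constant on the line, $v$ lies in the kernel of the semidefinite Hessian. **Equation 10** then forces $\tau=\partial_v\tau=0$.

In the first two cases of **Table 1**, a sine and its cosine would both vanish. In the third, $\tau=0$ makes one sine in the numerator vanish, and then $|\partial_v\tau|=2$. So $\nu(|a|^2)=\nu(|a'|^2)=0$. ∎

**Corollary 1.** *For all instances and depths in Theorem 2:*

*(a) From any start and with any positive radius, the values found by SHC converge to $\min F_p$ with probability one.*

*(b) From almost every start, gradient descent with a fixed step below $1/(2p)$ converges to a global minimum.*

*Proof.* (a) Fix $\varepsilon>0$. The set $\{F_p\ge\min F_p+\varepsilon\}$ is compact modulo $2\pi$ and contains no local minimum. The expected decrease in one step is continuous and positive there, so it is at least some $d>0$. The total decrease is at most $1$. Hence the expected time spent in this set is at most $1/d$.

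(b) By **Equation 4**, the Hessian has norm at most $L=2p$. Two published results apply to steps below $1/L$. For an analytic function, a gradient sequence with an accumulation point converges to a critical point [12]. That argument is local, so it applies on the compact torus of angles. The starting points that converge to critical points with a negative Hessian eigenvalue have measure zero [13]. Theorem 2 covers all other limits. ∎

#### 4.2.2 Number of evaluations

**Theorem 3.** *If all cycles have at least $2p+2$ nodes, Layered ILS returns angles with*
$$F_p\le\frac1{2p+2}+\varepsilon$$
*after $O(p^{20}\log(2p/\varepsilon))$ evaluations. This remains true if each evaluation has an arbitrary error of size at most $\sqrt{\mu_p\eta/(8p)}$.*

Each measurement of $C/n$ lies in $[0,1]$. By Hoeffding's inequality and a union bound, $\mathrm{poly}(p,1/\varepsilon)$ measurements therefore suffice with probability $0.99$, independently of $n$.

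The proof keeps the search in a region where the angles depend stably on $P$. Locating zeros to obtain such stability is an idea also used for quantum signal processing in [14].

For a mirrored schedule of depth $q$, **Equation 1** gives $P=\psi^\dagger R\psi$ with $\psi=(P_q,sQ_q)^T$. So $P$ is real and $1+P=(1+x)|P_q+(1-x)Q_q|^2$. Define
$$G_\pm=Q_{q-1}\pm Q_q,\qquad\text{so that}\qquad G_-(x)=(-1)^{q-1}G_+(-x).$$
Let $V_m(\cos\theta)=\cos((m+\frac12)\theta)/\cos(\theta/2)$. These polynomials have degree $m$ and are orthonormal for the probability measure $(1+\cos\theta)\,d\theta/\pi$ on $[0,\pi]$. Since $1+T_{2m+1}=(1+x)V_m^2$,
$$|G_+|^2=2\sum_{m=0}^qc_mV_m^2,\qquad c_q=\frac12\prod_{j=1}^q\sin^2\frac{\alpha_j}2.\tag{11}$$

Call $\alpha$ *admissible* if $G_+$ has degree $q$ and all its zeros lie in the open upper half-plane. When all $c_m>0$, **Equation 11** and $V_0=1$ show that $G_+$ has degree $q$ and no real zero. Admissibility is therefore preserved along any path on which all $c_m$ stay positive.

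**Lemma 3.** *If $\alpha$ is admissible and all $c_m\ge\sigma>0$, every first-order variation $\delta$ of $\alpha$ satisfies*
$$\|\delta\alpha\|_2\le16\,q^{5/2}\sigma^{-2}\,\|\delta P\|.$$

*Proof.* **Step 1: an integral for each angle.** Fix $0\le j<q$. Read backwards, **Equation 2** is
$$Q_{m-2}=(\bar\omega_m-1)xQ_{m-1}+\bar\omega_mQ_m.$$
This is the same recurrence with conjugated phases. It gives $Q_j=u_1Q_{q-1}+u_2Q_q$, where $u_1$ and $\omega_qu_2$ are $Q$-polynomials of degrees $q-1-j$ and $q-2-j$ for reversed, negated angles. (For $j=q-1$, $u_2=0$.)

Thus $Q_j=\ell_+G_++\ell_-G_-$ with $\ell_\pm=(u_1\pm u_2)/2$. Both $\ell_\pm$ have degree $q-1-j$ and leading coefficient $A=\frac12\prod_{m=j+2}^q(\bar\omega_m-1)$. They satisfy $|Q_j\ell_\pm|\le q^2$ on $[-1,1]$.

Put
$$H_\pm=\ell_\mp\,\delta(Q_j/G_\pm)-(\delta\ell_\mp)\,Q_j/G_\pm,\qquad\Omega=\delta G_+/G_+-\delta G_-/G_-.$$
After substituting the expression for $Q_j$, the terms containing $\delta\ell_\pm$ cancel in the sum:
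$$H_++H_-=\ell_-^2\,\delta\frac{G_-}{G_+}+\ell_+^2\,\delta\frac{G_+}{G_-}=Q_j\left(\frac{\ell_+}{G_-}-\frac{\ell_-}{G_+}\right)\Omega.\tag{12}$$

Let $A'=\kappa_j/\kappa_q$. At infinity, $H_\pm=\pm r/x+O(x^{-2})$ with $r=AA'\,\delta\log(A'/A)$. The poles of $H_+$ lie above the real line and those of $H_-$ lie below it. Closing each contour in the half-plane without poles shows that both principal value integrals over $\mathbb R$ equal $\pi ir$.

Now $|AA'|=1/(2|\omega_{j+1}-1|)\ge1/4$. Also $A'/A$ is a positive multiple of $1/(\omega_{j+1}-1)$, so $\operatorname{Im}\delta\log(A'/A)=-\delta\alpha_{j+1}/2$. Hence
$$|\delta\alpha_{j+1}|\le\frac4\pi\left|\int_{\mathbb R}(H_++H_-)\,dx\right|.\tag{13}$$

**Step 2: the first factor.** Let $f$ have degree below $q$ and norm at most $M$ in the measure for which the $V_m$ are orthonormal. Expand $(x+i)f$ in that basis. For real $x$, Cauchy–Schwarz and **Equation 11** give
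$$(1+x^2)|f(x)|^2\le2M^2\sum_{m\le q}V_m(x)^2\le M^2|G_+(x)|^2/\sigma.\tag{14}$$
Apply this to $Q_j\ell_-$ and to $(Q_j\ell_+)(-x)$. The factor multiplying $\Omega$ in **Equation 12** then has $L^2(\mathbb R)$ norm at most $2q^2\sqrt{\pi/\sigma}$.

**Step 3: the second factor.** Let $u=\delta G_+/G_+-\delta\kappa_q/\kappa_q$, so that $\Omega(x)=u(x)-u(-x)$. Differentiating **Equation 11** gives, on $\mathbb R$,
$$2\operatorname{Re}u=\sum_{m<q}\left(\frac{\delta c_m}{c_m}-\frac{\delta c_q}{c_q}\right)\frac{2c_mV_m^2}{|G_+|^2}.$$
The weights $2c_mV_m^2/|G_+|^2$ with $m<q$ have sum at most $1$. By **Equation 14** with $f=V_m$, their sum is also at most $1/(\sigma(1+x^2))$. With $\varrho=\max_m|\delta c_m|/c_m$, this gives $\int(\operatorname{Re}u)^2\le\pi\varrho^2/\sigma$.

The function $u$ is $O(1/x)$ and has no pole in the closed lower half-plane, so $\int u^2=0$. Therefore $\int|u|^2=2\int(\operatorname{Re}u)^2$, and $\|\Omega\|_{L^2(\mathbb R)}\le2\varrho\sqrt{2\pi/\sigma}$.

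Cauchy–Schwarz in **Equation 13** now gives $|\delta\alpha_{j+1}|\le16\sqrt2\,q^2\varrho/\sigma$. Since $\varrho\le\|\delta P\|/(\sqrt2\,\sigma)$, summing squares over $j$ finishes the proof. ∎

Let $S_q$ be the set of admissible $\alpha\in\mathbb R^q$ with $E_q(\alpha)\le\frac1{2q}-2t_q^4$. Write $\Delta_q=E_q-\frac1{2q+2}$.

**Lemma 4.** *If $E_q(\alpha)\le\frac1{2q}-2t_q^4$, then all $c_m\ge qt_q^4$. On $S_q$, the Polyak–Łojasiewicz inequality $\|\nabla E_q\|_2^2\ge\mu_q\Delta_q$ holds.*

*Proof.* The $q$ coefficients other than $c_m$ sum to $\frac12-c_m$. So
$$E_q\ge\frac2q\left(\frac12-c_m\right)^2\ge\frac{1-4c_m}{2q},$$
which gives the first claim.

Apply Lemma 3 with $\sigma=qt_q^4$. The map $\delta\alpha\mapsto\delta P$ is injective, so it is onto the $q$-dimensional space $\sum_m\delta c_m=0$. Choose $\delta P=P-P_q^*$. By **Equation 6**, $\delta E_q=2\Delta_q$, while $\|\delta\alpha\|_2\le16q^{5/2}\sigma^{-2}\sqrt{\Delta_q}$. Hence $\|\nabla E_q\|_2^2\ge\sigma^4\Delta_q/(64q^5)=\mu_q\Delta_q$. ∎

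**Lemma 5.** *If $\alpha\in\mathbb R^{q-1}$ is admissible and $\Delta_{q-1}(\alpha)\le t_q^4$, its perturbation lies in $S_q$.*

*Proof.* Write $t=t_q$. For $0\le\tau\le t$, let $P^\tau$ be the polynomial of $(\alpha_1,\dots,\alpha_{q-1}+\tau,\tau)$. At $\tau=0$, both $P$ and $G_+$ are those of $\alpha$. By **Equation 2**, at $\tau=0$,
$$\partial_\tau G_+=i(xQ_{q-1}+Q_{q-2})+i(Q_{q-1}+xQ_{q-2})=i(1+x)G_+.$$
For $q=1$ the derivative is $ixG_+$ instead. In both cases $\partial_\tau|G_+|^2=0$, so $\partial_\tau P^\tau=0$ at $\tau=0$.

At most four angles move and $\sum\varphi_j=0$. So **Equation 4** gives $\|P^\tau-P^0\|\le2\tau^2$. Thus $\|P^\tau-P^*_{q-1}\|\le3t^2$, and $c_m(\tau)\ge\frac1{2q}-3t^2>0$ for $m<q$.

The new coefficient is
$$c_q(\tau)=c_{q-1}(0)\,\sin^2\frac\tau2\cdot\frac{\sin^2((\alpha_{q-1}+\tau)/2)}{\sin^2(\alpha_{q-1}/2)},$$
with the last factor absent for $q=1$. We have $c_{q-1}(0)\ge\frac1{2q}-t^2\ge\frac{71}{72}\cdot\frac1{2q}$. For $q\ge2$, **Equation 11** gives $\sin^2(\alpha_{q-1}/2)\ge2c_{q-1}(0)\ge\frac1{2q}$. So the last factor is at least $(1-\frac t2\sqrt{2q})^2\ge(23/24)^2$. With $\sin^2(\tau/2)\ge0.999\,\tau^2/4$, this yields
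$$c_q(\tau)\ge0.9\,\tau^2/(8q).$$
Expanding $\|P^t\|^2$ around $P_{q-1}^*$ and using $\sum c_m=\frac12$,
$$E_q=\frac1{2q}+\|P^t-P_{q-1}^*\|^2-\frac{2c_q(t)}q\le\frac1{2q}+9t^4-32.4\,t^4<\frac1{2q}-2t^4.$$

It remains to check admissibility. As $\tau\to0^+$, $q-1$ zeros of $G_+$ tend to the old zeros. The sum of all $q$ zeros is $-\kappa_{q-1}/\kappa_q=1/(1-e^{i\tau})$, whose imaginary part tends to $+\infty$. So the new zero is also in the upper half-plane for small $\tau$. All $c_m$ are positive on $(0,t]$, so admissibility persists up to $\tau=t$. ∎

*Proof of Theorem 3.* We show by induction that stage $q$ ends at an admissible point with $\Delta_q\le\eta$. The empty vector has $G_+=1$ and $\Delta_0=0$. Since $\eta\le t_q^4$, Lemma 5 shows that each local search starts in $S_q$.

By **Equation 3** and the assumed accuracy, $\|g-\nabla E_q\|_2^2\le\mu_q\eta/2$. By **Equation 4**, the Hessian of $E_q$ has norm at most $4q$. For $\alpha\in S_q$ and $0\le\tau\le1$, Taylor's theorem and Lemma 4 give
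$$\Delta_q\!\left(\alpha-\frac{\tau g}{4q}\right)\le\Delta_q(\alpha)+\frac\tau{8q}\left(\|g-\nabla E_q\|_2^2-\|\nabla E_q\|_2^2\right)\le\left(1-\frac{\tau\mu_q}{8q}\right)\Delta_q(\alpha)+\frac{\tau\mu_q}{8q}\cdot\frac\eta2.$$
Both $\Delta_q(\alpha)$ and $\eta/2$ are at most $\frac1{2q}-2t_q^4-\frac1{2q+2}$. The whole step therefore satisfies the energy bound defining $S_q$. By Lemma 4 all $c_m$ stay positive along it, so the step stays in $S_q$.

Taking $\tau=1$ and iterating gives $\Delta_q\le\eta/2+e^{-T\mu_q/(8q)}$ after $T$ steps. This is at most $\eta$ for the prescribed $T=O(q^{18}\log(2/\eta))$. Each step uses $4q$ evaluations, and summing over $q\le p$ gives the stated count. ∎

### 4.3 Comparative results for the classical optimization methods

**Table 2** compares the methods on long cycles, at accuracy $\varepsilon=1/(8(p+1)^2)$ and success probability at least $1/2$.

| Method | Evaluations as $p\to\infty$ |
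|---|---|
| ES | at least $p^{(1-o(1))p}$ |
| ES on mirrored schedules | at least $p^{(1/2-o(1))p}$ |
| Layered ILS | $O(p^{20}\log p)$ |

*Table 2: Comparison of ES and ILS.*

Theorem 2 does not extend to the linear configuration or to the ISM with a field, both of which were simulated in [1].

**Proposition 1.** *Let $p=1$ and $n\ge4$. There is a non-global local optimum (a) for Max-Cut on the path, and (b) for the cyclic ISM with cost $H=-\sum Z_uZ_{u+1}-h\sum Z_u$, for every sufficiently small $h\ne0$.*

*Proof.* (a) By Theorem 1 of [6], an edge in no triangle, with end degrees $d+1$ and $d'+1$, is cut with probability $\frac12+\frac14\sin4\beta\sin\gamma\,(\cos^d\gamma+\cos^{d'}\gamma)$. The expected cut of the path is therefore
$$\frac{n-1}2+\frac12f(\gamma)\sin4\beta,\qquad f(\gamma)=\sin\gamma\,\big(1+(n-2)\cos\gamma\big).$$
Between its zeros $\arccos(-\frac1{n-2})$ and $\pi$, the function $f$ has a negative minimum at some $\gamma_0$. So $(\gamma,\beta)=(\gamma_0,-\pi/8)$ is a local maximum of the cut. It is not global because $f(\pi-\gamma_0)>|f(\gamma_0)|$.

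(b) After $e^{-i\gamma H}$, direct calculation gives $\langle Z_u\rangle=\langle Z_uZ_{u+1}\rangle=0$ and
$$\langle Y_u\rangle=-\cos^22\gamma\sin2h\gamma,\quad\langle Y_uZ_{u\pm1}\rangle=-\tfrac12\sin4\gamma\cos2h\gamma,\quad\langle Y_uY_{u+1}\rangle=\cos^22\gamma\sin^22h\gamma.$$
The mixer replaces $Z$ by $Z\cos2\beta-Y\sin2\beta$. This gives a special case of the formula in [15]:
$$-\frac{\langle H\rangle}n=\tfrac12\sin4\beta\sin4\gamma\cos2h\gamma+\sin^22\beta\cos^22\gamma\sin^22h\gamma+h\sin2\beta\cos^22\gamma\sin2h\gamma.$$
The right side is analytic in $h^2$. At $h=0$ it has nondegenerate maxima at $(\gamma,\beta)=(\pi/8,\pi/8)$ and $(\pi/8,5\pi/8)$, which persist by the implicit function theorem. Only the last term distinguishes these two points, so the perturbed values differ by $\pi h^2/(4\sqrt2)+O(h^4)$. One of them is not global. ∎

## 5 Conclusion

The first conclusion concerns the landscape. On cycles without a field, QAOA has no traps at any depth, and hill climbing needs no restarts. This proves the numerical observation of [6] and extends it to all unions of cycles with couplings $\pm1$.

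The second conclusion concerns cost. On long cycles, the advantage of ILS reported in [1] becomes a separation between polynomial and superexponential numbers of evaluations. The exponent $20$ and the constants were not optimized, and are too large to predict practical running times. The polynomial bound is proved for Layered ILS only. Whether one holds for SHC from a random start remains open.

The last conclusion concerns scope. Opening the cycle or adding a weak field creates traps already at depth one. The complete configuration and hardware noise beyond bounded evaluation errors are not covered.
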